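\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{op}{Open Problem}
\DeclareMathOperator{\asf}{asf}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\cost}{cost}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{Average Stretch Factor: Two Is Always Enough}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{average stretch factor} of a spanning subgraph $H$ of a weighted
graph $G$ is the mean, over all pairs of vertices, of their distance in $H$
divided by their distance in $G$. We prove that every connected $n$-vertex
weighted graph, and hence every $n$-point metric space, has a spanner with
$O(n)$ edges and average stretch factor at most $2$. Earlier constructions gave
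an unspecified constant. In fact we determine the tradeoff exactly: there is an
absolute constant $C$ such that, for $Cn\le m\le\binom n2$, average stretch
factor $2-m/\binom n2$ is always achievable with $m$ edges. The uniform metric
shows that this is best possible for every such $n$ and $m$. We also obtain a
linear-size distance oracle with average stretch at most $2$, whereas any
smaller constant requires $\Omega(n^2)$ bits. Finally, in a family of metric
spaces closed under taking subspaces, the average stretch factor that can be
guaranteed with $O(n)$ edges tends to $1$ if the family has bounded doubling
dimension, and to $2$ otherwise. For such families this answers a question of
Dujmovi\'c, Morin, and Smid.
\end{abstract}

\section{Introduction}

Let $G$ be a connected undirected graph with positive edge lengths and vertex
set $V$, $|V|=n$. We write $\|uv\|$ for the distance from $u$ to $v$ in $G$, and
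$\|uv\|_H$ for the distance in a spanning subgraph $H$. The \emph{stretch} of a
pair and the \emph{average stretch factor} of $H$ are
\[
  \str_H(uv)=\frac{\|uv\|_H}{\|uv\|}
  \qquad\text{and}\qquad
  \asf(H)=\binom n2^{-1}\sum_{\{u,v\}\in\binom V2}\str_H(uv)\enspace .
\]
A finite metric space is treated as a complete graph whose edge lengths are the
distances.

Dujmovi\'c, Morin, and Smid \cite{dms} asked how small $\asf(H)$ can be made
when $H$ has $O(n)$ edges. For points in $\R^d$, with $d$ fixed, they showed
that the answer is $1+o_n(1)$. They closed by asking which metric spaces behave
in this way, and noted that the uniform metric does not. There every
non-adjacent pair has stretch at least $2$, so a graph with at most $m$ edges has
\begin{equation}\label{eq:uniform}
  \asf(H)\ge 2-m\Big/\binom n2\enspace .
\end{equation}

For worst-case stretch the uniform metric is an easy instance, since a star has
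stretch $2$. The hard instances are graphs of high girth, on which $O(n)$ edges
force stretch $\Omega(\log n)$ \cite{addjs}. Even in a complete bipartite graph,
a sparse subgraph stretches about half of the pairs by a factor of at least $3$.
We show that, on average, the uniform metric is nevertheless the hardest instance.

\subsection{New Results and Outline}

Our main result, proved in Section~\ref{sec:construction}, is that there is an
absolute constant $C$ such that, whenever $Cn\le m\le\binom n2$, every $G$ has a
spanning subgraph $H$ with at most $m$ edges and
\[
  \asf(H)\le 2-m\Big/\binom n2\enspace .
\]
This matches \eqref{eq:uniform} with no error term. It applies in particular to
Euclidean point sets of any dimension, with $C$ independent of the dimension.

In Section~\ref{sec:algorithms} we show that $H$ can be found in expected
polynomial time, and we obtain a distance oracle with linear size, constant
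query time, and average stretch at most $2$. In Section~\ref{sec:lower} we show
that oracles with a smaller constant need quadratic size, and that the main
result is false for $C=1.1$. In Section~\ref{sec:families} we show that, for
families of metric spaces closed under taking subspaces, the limiting value is
either $1$ or $2$, and that bounded doubling dimension decides which.
Section~\ref{sec:discussion} gives the sharp constants for the higher moments of
the stretch and lists open problems.

\subsection{Relation to Previous Work}

In fixed-dimensional Euclidean space the problem is well understood. Following
work of Aldous and Kendall \cite{ak} on Steiner networks, Dujmovi\'c, Morin, and
Smid \cite{dms} obtained average stretch factor $1+O((\log n/n)^{1/(2d+1)})$ with
$O(n)$ edges. Bhowmick, Milenkovi\'c, and Solomon \cite{bms} recently obtained
$1+\widetilde O(m^{-1/(2d-2)})$ with $\widetilde O(m)$ edges, and proved this
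tight up to polylogarithmic factors. These results rely on the dimension being
bounded.

For general graphs and metrics, the closest results come from the study of
embeddings with slack, begun by Kleinberg, Slivkins, and Wexler \cite{ksw}, who
estimated distances through a few random beacons. Chan, Dinitz, and Gupta
\cite{cdg} constructed spanners with $O(n)$ edges and average stretch factor
$O(1)$, as well as distance oracles with slack. Abraham, Bartal, and Neiman
\cite{abn} achieved $O(1)$ with a spanning tree, and Bartal, Filtser, and Neiman
\cite{bfn} did so with a tree of nearly minimum weight. To our knowledge the
optimal constant for $O(n)$ edges was not known, even asymptotically.

Our construction uses the trees of \cite{abn}, the density nets of \cite{cdg},
and a variable-radius version of the random partition of C\u{a}linescu, Karloff,
and Rabani \cite{ckr}. These tools lose constant factors, so we rely on them only
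for pairs that are unusually close together. The constant $2$ comes from an
inequality between the three detour ratios of a triangle. We average it over all
triangles and extract a square, in the manner of flag algebra proofs of Mantel's
theorem \cite{razborov}. The slack in the averaged inequality then pays for the
close pairs and for using only a bounded number of hubs.

\section{The Construction}\label{sec:construction}

We may delete every edge of $G$ that is not a shortest path between its
endpoints. Throughout this section $n$ exceeds a sufficiently large absolute
constant. We write $B(u,r)$ for the closed ball of radius $r$ about $u$, and
$x^+=\max\{x,0\}$, $x^-=\max\{-x,0\}$.

\subsection{Close Pairs}

We need the following result of Abraham, Bartal, and Neiman \cite{abn}. The tree
can be computed in polynomial time; see also \cite{bfn}.

\begin{lem}\label{lem:abn}
There is an absolute constant $K$ such that every connected weighted graph has a
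spanning tree with average stretch factor at most $K$.
\end{lem}

Fix the constants
\[
  M=101,\qquad K_0=K+1081,\qquad \kappa=\frac1{512K_0}\enspace .
\]
For $u\in V$, let $r(u)>0$ be the least radius with $|B(u,r(u))|\ge\kappa n$.
Fewer than $\kappa n$ points are at distance less than $r(u)$ from $u$, and the
triangle inequality gives $|r(u)-r(v)|\le\|uv\|$.

Following \cite{cdg}, scan the vertices by increasing $r(u)$, and select $u$ if
$B(u,r(u))$ is disjoint from the balls of the vertices already selected. The
selected set $S_0$ has size at most $1/\kappa$, and every vertex $u$ is within
distance $2r(u)$ of $S_0$. Put $W=V\setminus S_0$ and $N=|W|$.

An ordered pair $(u,v)$ of distinct points of $W$ is \emph{close} if
$\|uv\|\le r(u)/4$. Let $\tau$ be the fraction of the $N(N-1)$ ordered pairs that
are close. Given a forest $F\subseteq G$ and distinct $u,v\in W$, define
\[
  b(uv)=\frac{\min\bigl\{\|uv\|_F,\ \min_{h\in S_0}(\|uh\|+\|hv\|)\bigr\}}{\|uv\|},
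  \qquad
  b^*(uv)=\begin{cases}b(uv)&\text{if }b(uv)>M,\\0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:forest}
There is a forest $F\subseteq G$ such that
\[
  |E(F)|+\sum_{\{u,v\}\in\binom W2}b^*(uv)\le K_0\,\tau\binom N2\enspace .
\]
\end{lem}

\begin{proof}
Choose $\theta$ uniformly in $[1/20,1/10]$ and, independently, a uniformly random
order of $W$. Assign each $x\in W$ to the first $z\in W$ with
$\|xz\|\le\theta r(z)$. The points assigned to one $z$ form a \emph{cluster}. For
each connected component of the subgraph induced by each cluster, take the tree
given by Lemma~\ref{lem:abn}. Let $F$ be the union of these trees.

If $x$ and $y$ are assigned to $z$, then $\|xy\|\le r(z)/5$ and
$r(x)\ge 9r(z)/10$, so $\|xy\|\le r(x)/4$. Thus at most $\tau\binom N2$ unordered
pairs share a cluster. It follows that $|E(F)|\le\tau\binom N2$. It also follows
that the pairs joined by a shortest path inside one cluster contribute at most
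$K\tau\binom N2$ to the sum.

For every pair we have $b(uv)\le1+4r(u)/\|uv\|$. Define
\[
  A_u=W\cap B(u,r(u)/25),\qquad B_u=W\cap B(u,r(u)/4)\enspace .
\]
Then $b^*(uv)=0$ unless $v\in A_u$, and in that case $b^*(uv)\le5r(u)/\|uv\|$.
Fix $u\in W$ and $v\in A_u\setminus\{u\}$, and let $\delta=\|uv\|$. Say that
$(u,v)$ is \emph{split} if $W\cap B(u,\delta)$ is not contained in one cluster.
If it is not split, then a shortest path from $u$ to $v$ either meets $S_0$, so
that $b(uv)=1$, or lies inside one cluster. So only split pairs remain to be
counted.

Call $z\in W$ \emph{relevant} if $\theta r(z)\ge\|uz\|-\delta$, and
\emph{cutting} if, in addition, $\theta r(z)<\|uz\|+\delta$. The pair can be
split only if the first relevant point is cutting. Every $z\in A_u$ is relevant,
because $\theta r(z)\ge\frac1{20}\cdot\frac{24}{25}r(u)\ge\|uz\|$. Conversely, a
relevant $z$ satisfies
\[
  \|uz\|\le r(u)/25+(r(u)+\|uz\|)/10\enspace ,
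\]
so $z\in B_u$. Each $z\in B_u$ has $r(z)\ge3r(u)/4$, and so it is cutting with
probability at most $40\delta/r(z)\le54\delta/r(u)$. Given $\theta$, the first
relevant point is uniform among at least $|A_u|$ points. Therefore
\[
  \Pr[(u,v)\text{ is split}]\le\frac{54\delta}{r(u)}\cdot\frac{|B_u|}{|A_u|}\enspace .
\]
The expected contribution of all split pairs is thus at most
\[
  \sum_{u\in W}270\,(|A_u|-1)\frac{|B_u|}{|A_u|}
  \le270\sum_{u\in W}(|B_u|-1)=540\,\tau\binom N2\enspace .
\]
With probability at least $1/2$ their contribution is at most twice this, and
then $F$ satisfies the lemma.
\end{proof}

\subsection{The Graph $H$}

The graph $H$ depends on a nonempty set $S\subseteq W$ and a set $R\subseteq W$.
Both have constant size and are chosen in the proof of Theorem~\ref{thm:main}.

\paragraph{The Forest.} Start with the forest $F$ of Lemma~\ref{lem:forest}.

\paragraph{Hubs.} For each \emph{hub} $h\in S_0\cup S$ in turn, fix a shortest
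path tree rooted at $h$ and scan the vertices $x$ by increasing distance from
$h$. If currently $\|hx\|_H>\|hx\|$, add the edge from $x$ to its parent. After
this step every pair that contains a hub has stretch $1$.

\paragraph{Repairs.} For each $x\in R$, fix a shortest path tree rooted at $x$.
Scan its edges and, as in the greedy spanner \cite{addjs}, add each one whose
endpoints currently have stretch greater than $2$. After this step every pair
that meets $R$ has stretch at most $2$.

\medskip
The graph $H$ has at most $(1+|S_0|+|S|+|R|)n$ edges. Our goal is to bound
\[
  \cost(H)=|E(H)|+\sum_{\{u,v\}\in\binom V2}\str_H(uv)
\]
by $2\binom n2$. For distinct $u,v,w$, define the truncated \emph{detour ratio}
\[
  \rho_w(uv)=\min\left\{M,\ \frac{\|uw\|+\|wv\|}{\|uv\|}\right\}\enspace .
\]
For distinct $u,v\in W$, define
\[
  c(uv)=\begin{cases}
    2&\text{if $\{u,v\}$ meets $S$,}\\
    \min\{2,\ \min_{h\in S}\rho_h(uv)\}&\text{if $\{u,v\}$ meets $R$ but not $S$,}\\
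    \min_{h\in S}\rho_h(uv)&\text{otherwise.}
  \end{cases}
\]

\begin{lem}\label{lem:cost}
$\displaystyle\cost(H)\le2\binom n2+K_0\,\tau\binom N2+\sum_{\{u,v\}\in\binom W2}(c(uv)-2)$.
\end{lem}

\begin{proof}
Charge an edge added for the hub $h$ and the vertex $x$ to the pair $\{h,x\}$.
Charge a repair edge to the pair of its endpoints. A pair has stretch $1$ once it
is charged, so it is charged at most once. Call the stretch of a pair plus its
charge the \emph{load} of the pair. A pair containing a hub has load at most $2$.

Let $\{u,v\}$ contain no hub. Before the repairs, its stretch is at most $b(uv)$
and at most $(\|uh\|+\|hv\|)/\|uv\|$ for every $h\in S$. Since $b\le M+b^*$, that
stretch is at most
\[
  \min_{h\in S}\rho_h(uv)+b^*(uv)\enspace .
\]
The repairs do not increase the load, because a charged pair goes from load more
than $2$ to load $2$. If the pair meets $R$, its final load is also at most $2$.
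Hence the load is at most $c(uv)+b^*(uv)$. Finally, $\cost(H)$ is $|E(F)|$ plus
the sum of the loads, so the claim follows from Lemma~\ref{lem:forest}.
\end{proof}

\subsection{Two Illustrative Examples}

The set $S$ will consist of two specially chosen hubs and some uniformly random
ones. The following examples, which are not used in the proof, explain why.

\paragraph{Example 1: The Complete Bipartite Graph.}
Let $G=K_{n/2,n/2}$ with unit lengths. Routing every pair through one hub gives
average stretch $9/4-o_n(1)$. With one hub on each side, the pairs that avoid the
hubs have stretch $1$ within a side and $3$ across, for an average of
$2+1/(n-3)$. So this graph is asymptotically as hard as the uniform metric. A
constant number of random hubs all fall on one side with constant probability,
which puts the expected average above $2$. The two special hubs prevent this, and
the repairs absorb errors of order $1/n$.

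\paragraph{Example 2: A Perturbed Uniform Metric.}
Let each distance be $1$ or $1+\eps$, independently and with equal probability,
where $\eps$ is small and fixed. For large $n$, one hub gives average stretch
$2+\Theta(\eps^2)$. If each pair uses the better of two hubs, the average drops
to $2-\Theta(\eps)$. The proof shows in general that the loss with the two special
hubs is outweighed by the gain from letting each pair choose among enough random
ones.

\subsection{The Proof}

We begin with the inequality for a single triangle. Let
\[
  Q(\psi_1,\psi_2,\psi_3)=\psi_1+\psi_2+\psi_3+\psi_1\psi_2+\psi_2\psi_3+\psi_3\psi_1\enspace .
\]

\begin{lem}\label{lem:triangle}
Let $x_1,x_2,x_3>0$ satisfy the triangle inequalities. Suppose that
$-1\le\psi_i\le(x_j+x_k)/x_i-2$ whenever $\{i,j,k\}=\{1,2,3\}$. Then
$Q(\psi_1,\psi_2,\psi_3)\le0$.
\end{lem}

\begin{proof}
The function $Q$ is affine in each variable, so it suffices to check the corners
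of the box. Suppose first that some coordinate, say $\psi_3$, is $-1$. Then
$Q=\psi_1\psi_2-1$, which is clearly at most $0$ unless $\psi_1,\psi_2>0$. In that
case $x_3\le x_1+x_2$ gives
\[
  \psi_1\psi_2\le\Bigl(\frac{2x_2}{x_1}-1\Bigr)\Bigl(\frac{2x_1}{x_2}-1\Bigr)
  =5-2\Bigl(\frac{x_1}{x_2}+\frac{x_2}{x_1}\Bigr)\le1\enspace .
\]
At the remaining corner $\psi_i=\Pi/x_i-3$, where $\Pi=x_1+x_2+x_3$. Expanding,
\[
  x_1x_2x_3\,Q=\Pi^3-5\Pi(x_1x_2+x_2x_3+x_3x_1)+18x_1x_2x_3\enspace .
\]
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the three
nonnegative numbers $\Pi/2-x_i$. Then $\Pi=2e_1$,
$x_1x_2+x_2x_3+x_3x_1=e_1^2+e_2$, and $x_1x_2x_3=e_1e_2-e_3$. The right side
becomes $-2(e_1^3-4e_1e_2+9e_3)$. Schur's inequality \cite{hlp} states that the
expression in parentheses is nonnegative.
\end{proof}

Next we average this inequality. Let $s:\binom W2\to[1,M]$ be any function, to be
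thought of as a target stretch for each pair, and put $\psi=s-2$. Unless stated
otherwise, $\E$ denotes the average over uniformly random distinct points of $W$.
Define
\[
  \gamma=\E\,(s(uv)-\rho_w(uv))^+\enspace ,
\]
the average amount by which one random hub beats the target. For disjoint pairs
$\{p,q\}$ and $\{u,v\}$ in $W$, define
\[
  f_{pq}(uv)=\bigl(\min\{\rho_p(uv),\rho_q(uv)\}-s(uv)\bigr)^+\enspace ,
\]
the amount by which the hubs $p$ and $q$ miss the target. Put $f_{pq}(uv)=0$ if
the pairs intersect. Let $K_1=192M^2$ and $K_2=2M+16K_0$.

\begin{lem}\label{lem:key}
For every $s$ there is a set $P$ of at least $\binom N2/(4M)$ pairs in $W$ such that
\[
  \E\psi+2K_0\tau+\frac{\bar f}{K_1}\le K_2\Bigl(\gamma+\frac{\E|\psi|}N\Bigr)\enspace ,
\]
where $\bar f$ is the average of $f_{pq}(uv)$ over $\{p,q\}\in P$ and
$\{u,v\}\in\binom W2$.
\end{lem}

\begin{proof}
For distinct $u,v,w\in W$, let
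\begin{align*}
  \nu(uvw)&=(s(uv)-\rho_w(uv))^++(s(uw)-\rho_v(uw))^++(s(vw)-\rho_u(vw))^+\enspace ,\\
  D(uvw)&=2M\,\nu(uvw)-Q\bigl(\psi(uv),\psi(uw),\psi(vw)\bigr)\enspace .
\end{align*}
Lowering the three values of $s$ by a total of $\nu(uvw)$ makes
Lemma~\ref{lem:triangle} applicable. The partial derivatives of $Q$ are at most
$2M$ on $[-1,M-2]^3$. Hence $D\ge0$, whatever the function $s$ is.

Now apply this fact with $s(uv)$ replaced by $\rho_w(uv)$. The replacement does
not increase $\nu(uvw)$, and $Q$ is affine in that variable with slope
$1+\psi(uw)+\psi(vw)$. We get
\begin{equation}\label{eq:slope}
  \bigl(\rho_w(uv)-s(uv)\bigr)\bigl(1+\psi(uw)+\psi(vw)\bigr)\le D(uvw)\enspace .
\end{equation}

\paragraph{Averaging.}
Let $\bar\psi(u)$ be the mean of $\psi(uv)$ over $v\in W\setminus\{u\}$, and let
$\sigma=\E[\bar\psi(u)^2]$. Expanding the square gives
$(N-1)\sigma=\E[\psi^2]+(N-2)\E[\psi(uv)\psi(uw)]$. Since $|\psi|\le M$,
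\[
  \E[\psi(uv)\psi(uw)]\ge\sigma-2M\,\E|\psi|/N\enspace .
\]
By definition $\frac13\E D=2M\gamma-\E\psi-\E[\psi(uv)\psi(uw)]$, so
\begin{equation}\label{eq:average}
  \E\psi+\sigma+\tfrac13\E D\le2M\Bigl(\gamma+\frac{\E|\psi|}N\Bigr)\enspace .
\end{equation}
We use the nonnegative terms $\sigma$ and $\E D$ to bound $\tau$ and $\bar f$.

\paragraph{Close Pairs.}
For each $u$, the points at distance less than $r(u)$ make up at most a
$\kappa n/(N-1)\le2\kappa$ fraction of $W\setminus\{u\}$. Suppose that $(u,v)$ is
close. Every $w$ with $\|uw\|\ge r(u)$ has
$\rho_v(uw)\le1+2\|uv\|/\|uw\|\le3/2$. Let $\gamma(u,v)$ be the mean of
$(s(uw)-\rho_v(uw))^+$ over $w\in W\setminus\{u,v\}$. Then
\[
  \bar\psi(u)\le-\tfrac12+2\kappa M+\gamma(u,v)\le-\tfrac14+\gamma(u,v)\enspace .
\]
So every close pair has $\gamma(u,v)\ge1/8$ or $\bar\psi(u)\le-1/8$. By Markov's
inequality, the first holds for at most an $8\gamma$ fraction of ordered pairs.
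The second holds for at most a $64\sigma$ fraction of points $u$, and for each of
them at most a $2\kappa$ fraction of points $v$ make $(u,v)$ close. Thus
$\tau\le8\gamma+128\kappa\sigma$, or equivalently
\begin{equation}\label{eq:tau}
  2K_0\tau\le16K_0\gamma+\sigma/2\enspace .
\end{equation}

\paragraph{The Two Special Hubs.}
We find $P$ such that
\begin{equation}\label{eq:f}
  \bar f\le64M^2(\E D+\sigma)\enspace .
\end{equation}
Suppose that less than a $1/(4M)$ fraction of pairs have $\psi\ge-1/2$. Then
$\E\psi\le-1/4$, so $\sigma\ge(\E\psi)^2\ge1/16$. Since $\bar f\le M$, we may take
$P=\binom W2$.

Otherwise let $P$ consist of the pairs with $\psi\ge-1/2$, and fix
$\{p,q\}\in P$. For $u\in W\setminus\{p,q\}$, put
$z_u=1+\psi(up)+\psi(uq)\ge-1$. We claim that
\[
  z_u<\frac1{4M}\quad\Longrightarrow\quad D(pqu)\ge\frac12\enspace .
\]
Indeed, $\psi(up)\psi(uq)\le(z_u-1)^2/4$, so the value of $Q$ on the triple $pqu$
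is at most
\[
  \psi(pq)\,z_u+(z_u^2+2z_u-3)/4\enspace .
\]
For $-1\le z_u\le0$ this is at most $(z_u^2-3)/4\le-1/2$. For $0<z_u<1/(4M)$ it is
at most $Mz_u-3/4\le-1/2$. This proves the claim.

It follows that, for every pair $\{u,v\}$ disjoint from $\{p,q\}$,
\[
  f_{pq}(uv)\le4M\bigl(D(pqu)+D(pqv)+D(uvp)+D(uvq)\bigr)\enspace .
\]
If $z_u$ or $z_v$ is less than $1/(4M)$, this holds by the claim, since
$f_{pq}\le M$. If not, then $z_u+z_v\ge1/(2M)$, so some $h\in\{p,q\}$ has
$1+\psi(uh)+\psi(vh)\ge1/(4M)$, and \eqref{eq:slope} with $w=h$ gives the bound.

The right side is nonnegative, and its average over all distinct $p,q,u,v$ is
$16M\,\E D$. Restricting $\{p,q\}$ to $P$ multiplies this by at most $4M$, which
proves \eqref{eq:f}.

Finally, \eqref{eq:f} says that $\bar f/K_1\le(\E D+\sigma)/3$. Together with
\eqref{eq:average} and \eqref{eq:tau}, this proves the lemma.
\end{proof}

\begin{thm}\label{thm:main}
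There is an absolute constant $C$ such that, for every connected weighted graph
$G$ on $n\ge2$ vertices and every integer $m$ with $Cn\le m\le\binom n2$, there is
a spanning subgraph $H$ of $G$ with at most $m$ edges and
\[
  \asf(H)\le2-m\Big/\binom n2\enspace .
\]
For every such $n$ and $m$, the bound is best possible.
\end{thm}

\begin{proof}
The last statement is \eqref{eq:uniform}. The hypothesis forces $n>2C$, so by
taking $C$ large we may assume that $n$ and $N$ exceed any given absolute
constant. Put
\[
  \alpha=\frac1{8K_2},\qquad t=\Bigl\lceil\frac{\ln(2K_1)}\alpha\Bigr\rceil,\qquad
  K_3=16M+2t,\qquad \ell=\lceil2K_2+K_3\rceil\enspace .
\]

\paragraph{The Targets.}
Let $j=\lceil\alpha(N-2)\rceil\le2\alpha(N-2)$. For each pair in $W$, let $L(uv)$
consist of $j$ points $w\in W\setminus\{u,v\}$ with the smallest values of
$\rho_w(uv)$. Let $s(uv)$ be the largest of these $j$ values, and write their mean
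as $s(uv)-g(uv)$, where $g(uv)\ge0$. For this function $s$,
\[
  \gamma=\frac j{N-2}\,\E g\le\frac{\E g}{4K_2}\enspace .
\]
Take $P$ and $\bar f$ from Lemma~\ref{lem:key}, which now gives
\begin{equation}\label{eq:have}
  \Bigl(1-\frac{K_2}N\Bigr)\E\psi^+-\Bigl(1+\frac{K_2}N\Bigr)\E\psi^-
  +2K_0\tau+\frac{\bar f}{K_1}\le\frac{\E g}4\enspace .
\end{equation}

\paragraph{The Sets $S$ and $R$.}
Independently and uniformly, choose a pair $\{p,q\}\in P$, points
$h_1,\ldots,h_t\in W$, and an $\ell$-element set $R\subseteq W$. Let
$S=\{p,q,h_1,\ldots,h_t\}$. A given point lies in $\{p,q\}$ with probability at
most $(N-1)/|P|\le8M/N$. Hence a given pair meets $S$ with probability at most
$K_3/N$.

Fix a pair $\{u,v\}$ in $W$. If $\psi(uv)\le0$, let $X$ be the event that the pair
avoids $S$; then $\Pr[X]\ge1-K_3/N$. If $\psi(uv)>0$, let $X$ be the event that it
avoids $S\cup R$; then $1-(K_3+2\ell)/N\le\Pr[X]\le1-\ell/N$. In both cases
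$c(uv)\le2$ when $X$ fails, and $c(uv)\le\min_{h\in S}\rho_h(uv)$ when $X$ holds.

Conditional on $X$ and on $\{p,q\}$, the points $h_i$ are independent and uniform
in $W\setminus\{u,v\}$. They all miss $L(uv)$ with probability
\[
  \eta=\Bigl(1-\frac j{N-2}\Bigr)^t\le e^{-\alpha t}\le\frac1{2K_1}\enspace ,
\]
and in that case $c(uv)\le s(uv)+f_{pq}(uv)$. Otherwise the first of them to lie
in $L(uv)$ is uniform there, so the conditional expectation of $c(uv)$ is at most
$s(uv)-g(uv)$. Therefore
\[
  \E_{S,R}[c(uv)-2]\le\Pr[X]\bigl(\psi(uv)-(1-\eta)g(uv)\bigr)+\eta\,\E_{p,q}f_{pq}(uv)\enspace .
\]
For large $N$ we have $(1-\eta)\Pr[X]\ge1/2$. Averaging over the pair gives
\begin{equation}\label{eq:want}
  \E_{S,R}\,\E[c-2]\le\Bigl(1-\frac\ell N\Bigr)\E\psi^+-\Bigl(1-\frac{K_3}N\Bigr)\E\psi^-
  +\frac{\bar f}{2K_1}-\frac{\E g}2\enspace .
\end{equation}
Multiply \eqref{eq:have} by $\lambda=(1-K_3/N)/(1+K_2/N)\in[1/2,1]$. Since
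\[
  \lambda(1-K_2/N)\ge(1-K_3/N)(1-K_2/N)^2\ge1-\ell/N\enspace ,
\]
the first three terms on the right of \eqref{eq:want} sum to at most
$\E g/4-K_0\tau$. So some choice of $S$ and $R$ satisfies
\begin{equation}\label{eq:good}
  \E[c-2]\le-K_0\tau\enspace .
\end{equation}
By Lemma~\ref{lem:cost}, the resulting graph $H$ has $\cost(H)\le2\binom n2$. It
has at most $Cn$ edges provided that $C\ge1/\kappa+t+\ell+3$.

\paragraph{Finishing Up.}
While $H$ has fewer than $m$ edges and the endpoints of some edge of $G$ have
stretch at least $2$, add that edge to $H$. This does not increase $\cost(H)$. If
we reach $m$ edges, the stretches sum to at most $2\binom n2-m$, as required.

If we stop earlier, then every edge of $G$, and hence every pair, has stretch less
than $2$. Add arbitrary edges of $G$ until $H=G$ or $H$ has $m$ edges. In the
first case $\asf(H)=1$. In the second, $m$ pairs have stretch $1$ and the rest
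have stretch less than $2$. The bound holds in both cases.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

The graph of Theorem~\ref{thm:main} can be found in expected polynomial time. Each
attempt to build $F$ succeeds with probability at least $1/2$, and success can be
checked. Sets $S$ and $R$ satisfying \eqref{eq:good} have bounded size, so they
can be found by exhaustive search. We have not tried to optimize the exponent or
the constant $C$, and both are very large.

The construction also yields a data structure. A \emph{distance oracle} for $G$ is
a stored string from which a fixed deterministic procedure, given $u$ and $v$ and
no access to $G$, computes an estimate that is at least $\|uv\|$. Its average
stretch is the mean ratio of the estimate to the distance.

\begin{thm}\label{thm:oracle}
Every connected weighted graph has a collection $\mathcal T$ of $O(1)$ spanning
trees with
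\[
  \binom n2^{-1}\sum_{\{u,v\}\in\binom V2}\ \min_{T\in\mathcal T}\str_T(uv)\le2\enspace .
\]
Hence it has a distance oracle with $O(n)$ words, $O(1)$ query time, and average
stretch at most $2$.
\end{thm}

\begin{proof}
If $n$ is bounded, use a shortest path tree from every vertex. Otherwise take $S$
and $R$ satisfying \eqref{eq:good}. Use a spanning tree containing $F$ and a
shortest path tree from each vertex of $S_0\cup S\cup R$. A pair containing one of
these roots has stretch $1$ in that root's tree. As in Lemma~\ref{lem:cost}, any
other pair has stretch at most $c(uv)+b^*(uv)$ in some tree. The bound follows
from Lemma~\ref{lem:forest} and \eqref{eq:good}. Distances in a tree can be
reported in constant time and linear space, using the distances to the root and
lowest common ancestor queries \cite{bfc}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Inequality \eqref{eq:uniform} says nothing about oracles, since the uniform metric
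is trivial to store. A variant of the counting argument of Thorup and Zwick
\cite{tz} shows that the threshold for oracles is also $2$.

\begin{thm}
Fix $0<\eps<1$. For all large even $n$, there is a connected unweighted $n$-vertex
graph for which an oracle with average stretch at most $2-\eps$ needs
$\Omega(\eps^2n^2)$ bits.
\end{thm}

\begin{proof}
Delete each edge of $K_{n/2,n/2}$ independently with probability $\eps/4$. With
probability at least $1/2$, the resulting graph is connected and has
$k\ge(1-\eps/2)n^2/4$ edges. Consider an oracle with average stretch at most
$2-\eps$ for such a graph. Let $Z$ be the set of pairs on opposite sides whose
estimate is less than $3$. Every pair in $Z$ is an edge, and the other $k-|Z|$
edges have stretch at least $3$. Thus $2(k-|Z|)\le(1-\eps)\binom n2$, which gives
$|Z|\ge\eps n^2/8$.

The stored string determines $Z$. So any one string serves the random graph in
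this way with probability at most
$(1-\eps/4)^{\eps n^2/8}\le e^{-\eps^2n^2/32}$. At least
$\frac12e^{\eps^2n^2/32}$ different strings are therefore needed.
\end{proof}

A tree suffices for average stretch factor $O(1)$. To reach $2$, however, one may
need linearly many additional edges.

\begin{thm}\label{thm:sparse}
For all large $n$, there is an $n$-point metric space on which every connected
graph with at most $1.1n$ edges has average stretch factor greater than $2.04$.
\end{thm}

\begin{proof}
Let each distance be $1$ with probability $0.8$ and $2$ otherwise, independently.
By Hoeffding's inequality and a union bound, there is an outcome with the
following two properties. Each point is at distance $1$ from at most
$(0.8+o(1))n$ others, and every $U\subseteq V$ satisfies
\[
  \sum_{\{u,v\}\in\binom U2}\frac1{\|uv\|}=0.9\binom{|U|}2+O\bigl(|U|^{3/2}\sqrt{\log n}\bigr)\enspace .
\]
Let $H$ have at most $1.1n$ edges, and let $U_h$ be the set of points joined to
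$h$ by an edge of $H$ of length $1$. A non-adjacent pair has $\|uv\|_H=2$ if it
lies in some $U_h$, and $\|uv\|_H\ge3$ otherwise. Since
$\sum_h|U_h|^{3/2}=O(n^{3/2})$,
\[
  \sum_{\{u,v\}}\str_H(uv)\ge0.45\Bigl(3n^2-\sum_h|U_h|^2\Bigr)-o(n^2)\enspace .
\]
The points $h$ with $|U_h|\le n^{2/3}$ contribute $O(n^{5/3})$ to $\sum_h|U_h|^2$.
There are $O(n^{1/3})$ other points. They span $O(n^{2/3})$ edges, so their sets
$U_h$ have total size at most $(1.1+o(1))n$. By convexity,
$\sum_h|U_h|^2\le(0.8^2+0.3^2+o(1))n^2$. Hence
$\asf(H)\ge0.9\cdot2.27-o(1)=2.043-o(1)$.
\end{proof}

\section{Families of Metric Spaces}\label{sec:families}

We now turn to Open Problem~5 of \cite{dms}, which asks for necessary and
sufficient conditions for average stretch factor $1+o_n(1)$ with $O(n)$ edges. By
subdividing the edges of a complete graph, any finite metric can be extended to
one that a sparse graph represents exactly. We therefore ask, as in the Euclidean
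case, that the property hold for all subspaces.

Let $\mathcal F$ be a family of finite metric spaces that is closed under taking
subspaces and has arbitrarily large members. An example is the family of finite
subsets of an infinite metric space. Let $a_{\mathcal F}(n,m)$ be the supremum,
over the $n$-point members, of the least average stretch factor of a graph with at
most $m$ edges. The family has \emph{doubling dimension at most $d$} if every ball
in every member can be covered by $2^d$ balls of half the radius.

\begin{thm}\label{thm:dichotomy}
Let $\mathcal F$ be as above.
\begin{enumerate}
\item If $\mathcal F$ has doubling dimension at most $d$, where $d\ge1$, then
$a_{\mathcal F}(n,C_dn)\le1+O_d(n^{-1/(6d+4)})$ for some constant $C_d$.
\item If $\mathcal F$ has unbounded doubling dimension, then
$a_{\mathcal F}(n,m)=2-m/\binom n2$ whenever $Cn\le m\le\binom n2$.
\end{enumerate}
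\end{thm}

Part~1 was anticipated in \cite{dms}. We use the same three kinds of edges as that
paper, with random sampling in place of its partition.

\begin{proof}
For Part~1, let $k=\lceil\sqrt n\rceil$ and $\eps=n^{-1/(6d+4)}$. Choose
$x_1,\ldots,x_k\in V$ independently and uniformly. Put $\ell(u)=\min_i\|ux_i\|$
and $Y_u=B(u,\ell(u)/\eps)$, and choose $w_u$ uniformly in $Y_u$. Start with a
graph that has $O_d(n)$ edges and stretch at most $2$ on every pair, which exists
in every metric of doubling dimension at most $d$ \cite{hm}. Add all edges between
sample points. Join each $u$ to a nearest sample point and to $w_u$, omitting
loops.

If $v\notin Y_u$ and $u\notin Y_v$, the route through the two nearest sample
points has stretch at most $1+4\eps$. If $\|uv\|\ge\ell(u)$ and
$\|vw_u\|\le\eps\ell(u)$, the route through $w_u$ has stretch at most $1+3\eps$.
So, up to exchanging $u$ and $v$, a pair with stretch above $1+4\eps$ satisfies
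\[
  \text{(i)}\ \ \|uv\|<\ell(u)
  \qquad\text{or}\qquad
  \text{(ii)}\ \ v\in Y_u\text{ and }\|vw_u\|>\eps\ell(u)\enspace .
\]
Let $u$ and $v$ be independent and uniform in $V$. By symmetry among
$v,x_1,\ldots,x_k$, event (i) has probability at most $1/(k+1)$.

Given $u$ and the sample, let $y$ be the fraction of pairs $(v,w)\in V^2$ with
$v,w\in Y_u$ and $\|vw\|>\eps\ell(u)$. Since $y\le(|Y_u|/n)^2$, the conditional
probability of (ii) is $yn/|Y_u|\le\sqrt y$. To bound the mean of $y$, fix $v$ and
$w$ at distance $\delta>0$. Put $x_0=u$ and $\ell_i=\min_{j\ne i}\|x_ix_j\|$ for
$0\le i\le k$. Call $i$ \emph{bad} if $v,w\in B(x_i,\ell_i/\eps)$ and
$\delta>\eps\ell_i$. A bad index has $\ell_i\ge\eps\delta/2$ and
$\|x_iv\|\le\delta/\eps^2$. The points with bad indices are therefore
$(\eps\delta/2)$-separated in a ball of radius $\delta/\eps^2$, so there are
$O_d(\eps^{-3d})$ of them. By symmetry, the index $0$ is bad with probability
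$O_d(\eps^{-3d}/k)$, and this bounds the mean of $y$.

By Jensen's inequality, (ii) has probability $O_d(\eps^{-3d/2}n^{-1/4})=O_d(\eps)$.
Every pair has stretch at most $2$, so the expected average stretch factor is
$1+O_d(\eps)$.

For Part~2, the upper bound is Theorem~\ref{thm:main}. For every $k$, some member
of $\mathcal F$ has a ball, of radius $r$ say, that $k$ balls of radius $r/2$ do
not cover. Choosing points greedily in it gives $k$ points with all distances in
$(r/2,2r]$. Fix $0<\eps<1$ and colour each pair by
$\lfloor\log_{1+\eps}(\|uv\|/r)\rfloor$. The number of colours depends only on
$\eps$. For large $k$, Ramsey's theorem gives $n$ points whose distances agree
within a factor of $1+\eps$. They form a member of $\mathcal F$ in which every
non-adjacent pair has stretch at least $2/(1+\eps)$. Letting $\eps\to0$ gives
$a_{\mathcal F}(n,m)\ge2-m/\binom n2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

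Once the edge budget exceeds a constant multiple of $n$, the worst possible
average stretch factor is now known exactly. By Theorem~\ref{thm:dichotomy}, the
value is the same for arbitrary graphs, for point sets in Hilbert space, and for
point sets in the hyperbolic plane.

\subsection{Higher Moments}

For worst-case stretch, the threshold for subquadratic size is $3$ \cite{addjs}.
Theorem~\ref{thm:main} also determines the threshold for the $\ell_q$-mean of the
stretch. It is $((1+3^q)/2)^{1/q}$, which increases from $2$ to $3$ as $q$ goes
from $1$ to $\infty$.

\begin{cor}\label{cor:moments}
For every $q\ge1$ and integer $t\ge1$, every connected weighted graph has a
spanning subgraph $H$ with $O(tn)$ edges in which the mean of $\str_H^q$ is at
most $(1+3^q)/2+O_q(t^{-1/2})$. In every spanning subgraph of $K_{n/2,n/2}$ with
$o(n^2)$ edges, this mean is at least $(1+3^q)/2-o_n(1)$.
\end{cor}

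\begin{proof}
A missing edge of $K_{n/2,n/2}$ has stretch at least $3$, which gives the lower
bound. For the upper bound we use the spanner of Chan, Dinitz, and Gupta
\cite{cdg}. It has $O(n)$ edges and, for every $\eps\in(0,1)$, stretches all but
an $\eps$ fraction of the pairs by $O(\log(2/\eps))$. Add to it the trees of
Theorem~\ref{thm:oracle} and shortest path trees from $t$ independent random
vertices. Then $\asf(H)\le2$, and the mean of $\str_H^{2q}$ is $O_q(1)$.

If some random root is within distance $\|uv\|$ of $u$, then $\str_H(uv)\le3$. By
symmetry this fails for a random pair with probability at most $1/(t+1)$. Fix
roots for which at most this fraction of pairs have stretch above $3$. By the
Cauchy--Schwarz inequality, those pairs contribute $O_q(t^{-1/2})$ to the mean.
For $x\in[1,3]$, convexity gives $x^q\le1+(x-1)(3^q-1)/2$. Since $\asf(H)\le2$,
the other pairs contribute at most $(1+3^q)/2$.
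\end{proof}

\subsection{Open Problems}

\begin{op}
What is the least $C$ for which Theorem~\ref{thm:main} holds for all large $n$?
Theorem~\ref{thm:sparse} shows that $1.1$ is too small.
\end{op}

\begin{op}
What is the best constant in Lemma~\ref{lem:abn}? By Theorem~\ref{thm:sparse}, it
is strictly greater than $2$.
\end{op}

\begin{op}
For fixed $q>1$, can the error term in Corollary~\ref{cor:moments} be removed
while keeping $O_q(n)$ edges?
\end{op}

\end{document}
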